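# The Price of Separating Prediction from Optimization under Misspecification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most data-driven methods for stochastic programs with covariates forecast the uncertain parameters without reference to the cost and then optimize. We determine how much data the best such method needs to match a class of policies when no regression model is assumed correct and the number of uncertain parameters is unrestricted. For linear objectives and $d$ uniform binary covariates, matching the best single covariate within $\epsilon$ takes $d^{\tilde\Theta(1/\epsilon)}$ observations, and matching the best linear prediction model takes $d^{\tilde\Theta(1/\epsilon^2)}$. Training on the cost takes only $O(\epsilon^{-2}\log d)$ and $O(\epsilon^{-2}d)$. The lower bounds hold for every predictor, even with additive Gaussian errors. They are attained, up to logarithms in the exponent, by polynomial regression evaluated at a randomly perturbed covariate. More generally, polynomial sample sizes are possible exactly for noise-stable policy classes. For nonlinear costs, we characterize the minimax regret of scenario generation for every class of scalar policies, up to a logarithmic factor. The two benchmarks above then require $2^{\Theta(d)}$ observations.

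## 1 Introduction

A decision-maker (DM) holds past observations of uncertain parameters $Y\in\mathbb R^{d_y}$ and covariates $X\in\mathcal X$. On seeing a new covariate $x$, the DM would like to solve
$$\min_{z\in\mathcal Z}\ \mathbb E[c(z,Y)\mid X=x].\tag{SP}$$
The usual approach is modular: a statistical model produces a point forecast or a set of scenarios, which is passed to an optimizer. The residuals-based sample average approximations (SAAs) of Kannan, Bayraksan, and Luedtke [16] are of this kind. So are the weighted SAAs of Bertsimas and Kallus [2] and pipelines built on generative models. Because the forecast does not depend on $c$, it can serve many optimization models.

The guarantees in [16] require a correctly specified model, and Remark 1 there notes that consistency can fail otherwise. When no model is trusted, the natural target is the best policy in a class $\Pi$. Empirical risk minimization (ERM) on the cost reaches this target at the parametric rate. Is this advantage due to the particular forecasts tried so far, or is it forced by the separation itself?

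We answer with minimax bounds over all forecasting methods. The table gives the sample size needed for regret $\epsilon$, uniformly in $d_y$, when $X$ is uniform on $\{\pm1\}^d$, $\epsilon$ is small, and $d$ is large. The notation $\tilde\Theta$ hides factors of $\log(1/\epsilon)$.

| Benchmark | ERM on the cost | Best point predictor, linear costs | Best scenario generator, nonlinear costs |
|---|---|---|---|
| Best single covariate | $O(\epsilon^{-2}\log d)$ | $d^{\tilde\Theta(1/\epsilon)}$ | $2^{\Theta(d)}$ |
| Best linear prediction model | $O(\epsilon^{-2}d)$ | $d^{\tilde\Theta(1/\epsilon^2)}$ | $2^{\Theta(d)}$ |

### 1.1 Relation to existing literature

Elmachtoub and Grigas [7] train predictors on the decision loss. Hu, Kallus, and Mao [14] show that separation can give faster rates when the model is correct. Elmachtoub et al. [8] and Cameron et al. [3] show that it can be worse when the model is wrong. Hong, Huang, and Li [12] compare predictive and generative methods, and prove a lower bound of order $n^{-4/(d+4)}$ for nonnegative weights that depend only on the covariates. These works analyze specified estimators or families of estimators. Our lower bounds cover every method whose forecast is independent of the cost.

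Omniprediction [10] seeks one forecast that serves many losses. For binary outcomes this costs almost no extra data [19]. For a fixed number of outcomes, Hu, Tian, and Yang [13] give upper bounds, and Rivkin, Okoroafor, and Kim [21] determine the rate for Lipschitz losses. Decision calibration serves DMs with few actions at a sample size polynomial in $d_y$ [18, 25]. It can be made dimension-free for outcomes or features of bounded norm under smoothed decisions [23].

The omniprediction lower bounds in [21] allow the loss to be chosen after the forecast is learned. Ours hold for a single cost fixed before the data are drawn, as in stochastic programming. Our upper bounds allow errors of norm $\sqrt{d_y}$ and use exact minimizers.

Several of our tools come from learning theory. Noise stability and low-degree regression are connected in [15, 17], and bounded functions orthogonal to low-degree polynomials give statistical query lower bounds in [5]. Those works concern the running time of algorithms that know the loss. We also use Markov's polynomial inequality as in [9], packings of dual classes [4, 11], and random labels in the spirit of generic group arguments [22].

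### 1.2 Summary of main contributions

1. We show that, when $d_y$ is large, every point predictor behaves as a linear smoother (Lemma 1).
2. We show that regression at a perturbed covariate competes with every noise-stable policy, for every linear objective and with no dependence on $d_y$ (Theorem 4).
3. We prove nearly matching lower bounds for the two benchmarks above (Theorem 5). We also show that noise stability is necessary in general (Theorem 6).
4. We characterize the distribution-free minimax regret of scenario generators for every class of scalar policies (Theorem 7). Even linear decision rules force the nonparametric rate $n^{-1/(d+2)}$ (Corollary 8).

## 2 Data-driven frameworks

Let $\mathcal D_n=\{(x^i,y^i)\}_{i=1}^n$ be i.i.d. copies of $(X,Y)$. The regret of a data-driven decision $\hat z(X)$ is
$$\mathbb E\,c(\hat z(X),Y)-\inf_{\pi\in\Pi}\mathbb E\,c(\pi(X),Y).$$
The first expectation is over the data, any randomization, and the new pair $(X,Y)$.

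**Definition 1.** A *point predictor* maps $(\mathcal D_n,x)$ to a vector $\hat y\in\mathbb R^{d_y}$, and the DM minimizes $c(z,\hat y)$. A *scenario generator* maps $(\mathcal D_n,x)$ to a probability distribution $\hat P$ on the outcome set, and the DM minimizes $\int c(z,y)\,d\hat P(y)$. Either map may be randomized, may use unlimited computation, and may depend on $\Pi$. Neither may depend on the cost.

Our lower bounds hold even if the law of $X$ is known. We study two settings.

**Assumption 1 (linear costs).** We have $Y=f^*(X)+\xi$ with $\|f^*(x)\|\le1$, $\mathbb E[\xi\mid X]=0$, and $\mathbb E[\xi\xi^\top\mid X]\preceq I$. The cost is $c(z,y)=-z\,v^\top y$, with $z\in[-1,1]$ and $\|v\|\le1$.

No form is assumed for $f^*$. The lower bounds use $\xi\sim N(0,I)$ independent of $X$, an instance of the homoscedastic model of [16]. For a linear cost only the mean of the scenarios matters, so every SAA in [2, 16] is then a point predictor.

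**Assumption 2 (nonlinear costs).** The outcome set is the unit ball of $\mathbb R^{d_y}$ and $\mathcal Z=[-1,1]$. The cost is convex in $z$ and $1$-Lipschitz in each argument.

We use two running examples on the cube $\{\pm1\}^d$.

**Example 1 (single covariates).** $\Pi_{\rm one}=\{\pm1,\pm x_1,\dots,\pm x_d\}$.

**Example 2 (linear prediction models).** $\Pi_{\rm lin}$ consists of the halfspaces $\operatorname{sign}(a_0+a^\top x)$. Under Assumption 1 these are the policies induced by linear forecasts $\hat y=Wx+b$, which is the benchmark of [7].

For a $\pm1$-valued class of VC dimension $V$, ERM has regret $O(\sqrt{V/n})$ in both settings, whatever $d_y$ is [24, Section 2.14]. This gives the first column of the table.

For $X$ uniform on the cube, let $n^{\rm pt}(\epsilon,\Pi)$ be the least $n$ such that, for every $d_y$, some point predictor has regret at most $\epsilon$ on all instances of Assumption 1. Define $n^{\rm sc}(\epsilon,\Pi)$ likewise for scenario generators and Assumption 2.

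**Notation.** Norms of vectors are Euclidean, $[n]=\{1,\dots,n\}$, and $\chi_T(x)=\prod_{l\in T}x_l$. We set $\operatorname{sign}(0)=1$. The constants $c_0,C$ are positive and absolute and may change between uses. The DM breaks ties by a fair coin between the smallest and largest minimizer. All maps and selections are assumed measurable.

## 3 Analysis of point predictors

We first reduce arbitrary predictors to linear smoothers. We then construct a predictor and show that it is nearly optimal. Omitted proofs are in the Appendix.

### 3.1 Preliminary results

**Lemma 1.** Fix a law of $X$, a class $\Pi$, and $\epsilon\in(0,1)$, and let $d_y\ge16n^2/\epsilon^2$. Suppose a point predictor has regret at most $\epsilon$ on all instances of Assumption 1 with standard Gaussian errors.

Then there is a random vector $w\in\mathbb R^n$ with $\|w\|\le1$, defined jointly with $x^1,\dots,x^n,X$, that has the following property. Write $L\Delta=\sum_iw_i\Delta(x^i)$, and let $\zeta\sim N(0,1)$ be independent of these variables. For all $\Delta:\mathcal X\to[-1,1]$ and $\pi\in\Pi$,
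$$\mathbb E[\Delta(X)\pi(X)]-\mathbb E\big[\Delta(X)\operatorname{sign}(L\Delta+\zeta)\big]\le\bar\epsilon,\tag{1}$$
where $\bar\epsilon=11\epsilon$. The joint law of $w$ and the covariates does not depend on $\Delta$.

*Proof.* Draw $v\sim N(0,I/d_y)$. Take $f^*=\Delta v/2$ and the cost vector $v/2$, so the conditional expected cost is $-z\|v\|^2\Delta(X)/4$. By Chebyshev's inequality, $|\|v\|^2-1|\le1/2$ with probability at least $1-8/d_y$. On this event the instance satisfies Assumption 1. Averaging over $v$ gives
$$\mathbb E[\Delta(X)\pi(X)]-\mathbb E[\Delta(X)\hat z(X)]\le8\epsilon+16/d_y.\tag{2}$$

Condition on the covariates. Let $u=(\Delta(x^i))_{i}/(2\sqrt{d_y})$ and $a=\sqrt{d_y}\,v$, and let $G$ be the matrix with rows $y^i$. The pairs $(a_j,G_j)$, where $G_j$ is the $j$th column, are i.i.d. with
$$a_j\sim N(0,1),\qquad G_j\mid a_j\sim N(ua_j,I_n).$$
Compare this with the law under which
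$$G_j\sim N(0,I_n),\qquad a_j\mid G_j\sim N(u^\top G_j,1).$$
The log density ratio is $\frac12[(u^\top G_j)^2-a_j^2\|u\|^2]$. Its mean under the first law is $\|u\|^4/2$. The total Kullback–Leibler divergence is therefore at most $n^2/(32d_y)$. By Pinsker's inequality, the total variation distance is at most $\epsilon/32$.

Under the second law the predictor sees pure noise, whatever $\Delta$ is. If $\hat y\neq0$, put $e=\hat y/\|\hat y\|$ and $w=Ge/(2\sqrt{d_y})$. Then $a^\top e=L\Delta+\zeta$ with $\zeta$ an independent standard normal, and $\hat z=\operatorname{sign}(L\Delta+\zeta)$. If $\hat y=0$, put $w=0$, which reproduces the fair coin.

We have $\|w\|\le1$ unless $\|G\|_{\rm op}>2\sqrt{d_y}$. The bound $\mathbb P\{\|G\|_{\rm op}>\sqrt n+\sqrt{d_y}+s\}\le e^{-s^2/2}$ [6] shows that this event has probability at most $e^{-d_y/8}\le8/d_y$. Reset $w=0$ on it. The two changes add at most $\epsilon/16+16/d_y$ to (2), which gives (1). ∎

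The next two lemmas bound $n$ for any smoother that satisfies (1). In both, $X$ is uniform on the cube. For a tuple $S$ of distinct coordinates, $x_S$ denotes the corresponding subvector.

**Lemma 2.** Let $h:\{\pm1\}^k\to\{\pm1\}$, and suppose $\Pi$ contains $h(x_S)$ for every $k$-tuple $S$. Let $g:\{\pm1\}^k\to[-1,1]$ be orthogonal to all polynomials of degree less than $m$, where $m\ge1$, and suppose $\mathbb E[gh]\ge\delta>0$. If (1) holds with $\bar\epsilon<\delta/10$ and $d\ge k^2$, then
$$n\ge\tfrac18\,(d/k^2)^{m/\log_2(16/\delta)}.$$

Single covariates have degree one, so Lemma 2 says little about them. They are hard for a different reason. A linear smoother that reproduces $k$ covariates also reproduces their sum, so its decision resembles a majority vote. That vote can be made harmful by adding a parity that the smoother cannot see.

**Lemma 3.** Suppose (1) holds for $\Pi_{\rm one}$ with $\bar\epsilon\le1/e$. If $k\le d$ is odd and $k\bar\epsilon\ln(1/\bar\epsilon)\le1/2000$, then $n^2\ge\bar\epsilon\binom dk$.

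### 3.2 Finite sample guarantees

Our predictor deliberately perturbs the new covariate. Given $X$, draw $\tilde X\in\mathcal X$ from a fixed Markov kernel. Suppose that
$$\mathbb E[\phi_j(X)\mid\tilde X]=\sigma_j\psi_j(\tilde X),\qquad 1\ge\sigma_1\ge\sigma_2\ge\dots\ge0.$$
Here $(\phi_j)$ is an orthonormal basis for the law of $X$, and $(\psi_j)$ is orthonormal for the law of $\tilde X$. Define
$$\hat y=\sum_{j\le D}\sigma_j\psi_j(\tilde X)\,\frac1n\sum_{i=1}^n\phi_j(x^i)\,y^i.\tag{3}$$
The guarantee covers general linear objectives.

**Theorem 4.** Let $Y$ be as in Assumption 1 and let $c(z,y)=z^\top y$. Let $\mathcal Z$ be any compact subset of the unit ball whose span has dimension at most $d_z$. For every policy $\pi:\mathcal X\to\mathcal Z$, the predictor (3) satisfies
$$\mathbb E[\hat z^\top Y]-\mathbb E[\pi(X)^\top Y]\le\mathbb E\|\pi(X)-\pi(\tilde X)\|+2\sqrt{d_z\big(\sigma_{D+1}^2+2D/n\big)}.$$

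*Proof.* Let $\bar f(\tilde X)=\mathbb E[Y\mid\tilde X]$. For a unit vector $u$, put $a_j=\mathbb E[\phi_j(X)u^\top Y]$. Then $u^\top\bar f=\sum_j\sigma_ja_j\psi_j$ and $\sum_ja_j^2\le1$. The empirical estimate of $a_j$ is unbiased, with variance at most $2/n$. Hence
$$\mathbb E\big(u^\top(\hat y-\bar f(\tilde X))\big)^2\le\sigma_{D+1}^2+2D/n.$$

Let $\mathsf P$ be the orthogonal projection onto the span of $\mathcal Z$. The decision $\hat z$ depends on the new pair only through $\tilde X$, and it minimizes $z^\top\hat y$. Therefore
$$\mathbb E[\hat z^\top Y]=\mathbb E[\hat z^\top\bar f(\tilde X)]\le\mathbb E[\pi(\tilde X)^\top\bar f(\tilde X)]+2\,\mathbb E\|\mathsf P(\hat y-\bar f(\tilde X))\|.$$
Bound the last term by summing the previous display over an orthonormal basis of the span. The first term equals $\mathbb E[\pi(\tilde X)^\top f^*(X)]$, and $\|f^*\|\le1$ completes the proof. ∎

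The perturbation makes the regression function nearly finite-dimensional, whatever $f^*$ is. A stable policy loses little from it.

On the cube, flip each coordinate independently with probability $t\le1/2$. The basis is $(\chi_T)$, with singular values $(1-2t)^{|T|}$. For a $\pm1$-valued $h$, define the *noise sensitivity* $\mathrm{NS}_t(h)=\mathbb P\{h(X)\ne h(\tilde X)\}$. Keeping the terms of degree at most $r$ in (3) gives
$$\sup_{\pi\in\Pi}\mathrm{NS}_t(\pi)\le\frac\epsilon4\quad\Longrightarrow\quad n^{\rm pt}(\epsilon,\Pi)\le\Big\lceil\frac{128(d+1)^r}{\epsilon^2}\Big\rceil,\qquad r=\Big\lceil\frac{\ln(8/\epsilon)}{2t}\Big\rceil.\tag{4}$$
Theorem 4 also applies to Gaussian covariates, with Gaussian perturbations and Hermite polynomials.

### 3.3 Sample complexity

**Theorem 5.** For all sufficiently small $\epsilon$ and all $d\ge\epsilon^{-8}$,
$$d^{\,c_0/(\epsilon\log(1/\epsilon))}\le n^{\rm pt}(\epsilon,\Pi_{\rm one})\le d^{\,C\log(1/\epsilon)/\epsilon},$$
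$$d^{\,c_0/(\epsilon^2\log(1/\epsilon))}\le n^{\rm pt}(\epsilon,\Pi_{\rm lin})\le d^{\,C\log(1/\epsilon)/\epsilon^2}.$$
For a given $d_y$, each lower bound holds after taking its minimum with $\epsilon\sqrt{d_y}/4$.

*Proof.* Single covariates have $\mathrm{NS}_t=t$. Every halfspace has $\mathrm{NS}_t\le C\sqrt t$ by Peres's theorem [20]. The upper bounds follow from (4).

For the lower bounds we may assume $n\le\epsilon\sqrt{d_y}/4$, so Lemma 1 applies.

For $\Pi_{\rm one}$, take the largest odd $k$ allowed in Lemma 3. It is of order $1/(\epsilon\log(1/\epsilon))$. Since $\binom dk\ge d^{k/2}$ and $\bar\epsilon\ge1/d$, we get $n\ge d^{k/4-1/2}$.

For $\Pi_{\rm lin}$, take the largest odd $k<(220\epsilon)^{-2}$ and let $h$ be the majority of $k$ bits. Its correlation with $\chi_{[k]}$ has absolute value $2^{1-k}\binom{k-1}{(k-1)/2}\ge1/(2\sqrt k)$. Apply Lemma 2 with $g=\pm\chi_{[k]}$, $m=k$, and $\delta=1/(2\sqrt k)$, noting that $d/k^2\ge\sqrt d$. ∎

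ERM over $\Pi_{\rm one}$ takes linear time, so the gap in Example 1 is not explained by computational hardness. For $\Pi_{\rm lin}$, on the other hand, the running time of (3) has the same exponent, up to logarithms, as the sharp analysis of cost-aware $L_1$ regression [15] gives.

We next consider general classes. Let $\mathcal H$ be a family of Boolean functions of any arities, and let $\Pi_d$ contain all policies $h(x_S)$ with $h\in\mathcal H$. Define
$$t(\epsilon)=\sup\Big\{t\in[0,\tfrac12]:\sup_{h\in\mathcal H}\mathrm{NS}_t(h)\le\epsilon\Big\},\qquad\kappa(\epsilon)=\limsup_{d\to\infty}\frac{\log n^{\rm pt}(\epsilon,\Pi_d)}{\log d}.$$
The family is *uniformly noise stable* [1] if $t(\epsilon)>0$ for every $\epsilon>0$.

**Theorem 6.** The exponent $\kappa(\epsilon)$ is finite for every $\epsilon>0$ if and only if $\mathcal H$ is uniformly noise stable. Quantitatively, for $\epsilon\le1/2$,
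$$\frac{c_0}{\log(1/\epsilon)}\sqrt{\frac{\epsilon}{t(240\epsilon)}}\ \le\ \kappa(\epsilon)\ \le\ \frac{C\log(1/\epsilon)}{t(\epsilon/4)},$$
where the lower bound is asserted when $t(240\epsilon)<1/2$.

## 4 Analysis of scenario generators

The forecast (3) is a combination of the $y^i$ with signed weights. Applying the same weights to $(c(1,y^i)-c(-1,y^i))/2$ extends (4) to the nonlinear costs of Assumption 2. A scenario generator, however, must output a probability distribution. This restriction is far more expensive.

Let $\Pi$ be any class of policies $\mathcal X\to[-1,1]$ that contains the constant $1$. For a finitely supported distribution $\mu$ on $\Pi$, define
$$\mathsf d_\mu(x,x')=\mathbb E_{\pi\sim\mu}|\pi(x)-\pi(x')|.$$
Let $N(\epsilon)$ be the supremum over $\mu$ of the number of covariates with pairwise $\mathsf d_\mu$-distances greater than $\epsilon$. Put
$$\Gamma_n=\sup_{0<\epsilon\le1}\min\Big\{\epsilon,\sqrt{N(\epsilon)/n}\Big\}\in[n^{-1/2},1].$$
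Let $R_n$ be the minimax regret of scenario generators over all laws of $(X,Y)$ and all costs satisfying Assumption 2.

**Theorem 7.** For every $d_y$ we have $R_n\le4\Gamma_n$. If $d_y\ge C\log(2n)$, then $R_n\ge c_0\Gamma_n/\log(e/\Gamma_n)$.

*Proof of the upper bound.* Fix $\epsilon$ with $N=N(\epsilon)<\infty$, and write $(x^{n+1},y^{n+1})$ for the new pair. Consider maps $a:[n+1]\to[n+1]$ that take at most $N$ values. For each $\mu$, a maximal separated subset of the covariates gives such a map with $\mathsf d_\mu(x^i,x^{a(i)})\le\epsilon$ for all $i$. There are finitely many maps, so the minimax theorem gives a random map with
$$\sup_{\pi\in\Pi}\ \mathbb E_a\,\frac1{n+1}\sum_i|\pi(x^i)-\pi(x^{a(i)})|\le\epsilon.$$
Permute the indices at random beforehand, so that the construction is symmetric. Call the level sets of $a$ *cells*.

Give each index an independent fair sign $s_i$. The generator outputs the empirical distribution of those $y^i$, $i\le n$, that lie in the cell of $n+1$ and have $s_i=1$. If there are none, it outputs a fixed scenario.

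Assume without loss of generality that $c(0,y)=0$. Let $\hat z_B$ be the SAA solution on the positive indices of cell $B$. By exchangeability, the expected cost is
$$\frac2{n+1}\,\mathbb E\sum_B\ \sum_{i\in B,\ s_i=-1}c(\hat z_B,y^i).$$
Fix $\pi$, and let $z_B=\pi(x^{a(i)})$ for $i\in B$. Optimality of $\hat z_B$ bounds the inner sum by
$$\sum_{i\in B,\ s_i=1}c(z_B,y^i)+\sup_z\sum_{i\in B}(-s_i)\,c(z,y^i).$$
By the contraction inequality, the supremum has mean at most $\sqrt{|B|}$. Summing over cells and using the Lipschitz property bounds the regret by $\epsilon+2\sqrt{N(\epsilon)/n}$. If $\Gamma_n\le1/2$, take $\epsilon=2\Gamma_n$, for which $\sqrt{N(\epsilon)/n}\le\Gamma_n$. Otherwise the bound is trivial. ∎

Thus a weighted SAA over a random partition is nearly optimal among all scenario generators. The lower bound, proved in Section A.4, uses only costs that are of newsvendor type or linear in $z$.

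**Corollary 8.**

(a) For $\Pi\in\{\Pi_{\rm one},\Pi_{\rm lin}\}$ and $\epsilon<2^{-10}$, we have $\frac12e^{d/8}\le n^{\rm sc}(\epsilon,\Pi)\le C2^d/\epsilon^2$.

(b) Let $\mathcal X$ be the unit ball of $\mathbb R^d$. Let $\Pi$ be the halfspaces, or the linear decision rules $a_0+a^\top x$ with $|a_0|+\|a\|\le1$. If $d_y\ge C\log(2n)$, then, up to constants depending on $d$,
$$n^{-1/(d+2)}/\log(2n)\ \lesssim\ R_n\ \lesssim\ n^{-1/(d+2)}.$$

The rate in (b) is that of nearest-neighbor SAA under a Lipschitz assumption, whereas ERM has regret $O(\sqrt{d/n})$. In the worst case, a scenario generator gains almost nothing from knowing that the benchmark is parametric.

## 5 Conclusion and future work

Under misspecification, separating prediction from optimization has a statistical price that no choice of learning method removes. For linear objectives the price is governed by noise stability, and regression at a perturbed covariate is nearly optimal for the two standard benchmarks. For nonlinear costs it is governed by the packing numbers $N(\epsilon)$. A scenario generator can do better only by using information about the cost or assumptions on the distribution, such as the model in [16].

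Several gaps remain. The lower bounds for point predictors concern uniform binary covariates and need $d_y\ge16n^2/\epsilon^2$. Some growth of $d_y$ is necessary in view of [18, 25], but we have not found the exact tradeoff. The exponents in Theorem 6 match only up to polynomial factors, and Theorems 5 and 7 leave logarithmic gaps. The hard costs in Theorem 7 have size polynomial in $n$. It would be useful to know the price for costs of bounded size.

## Appendix A: Omitted proofs

### A.1 Proof of Lemma 2

Let $S$ be a uniformly random $k$-tuple of distinct coordinates, independent of everything else. Write $g_S(x)=g(x_S)$ and $\Psi(y)=\mathbb E\operatorname{sign}(y+\zeta)$. Apply (1) to $\Delta=g_S/5$ and $\pi=h(x_S)$, and average over $S$. This gives
$$\mathbb E\big[g_S(X)\,\Psi(Lg_S/5)\big]>\delta/2.\tag{5}$$

Put $q=(k^2/d)^m$. Let $X'$ be uniform on the cube and independent of a random family $(F_S)$ bounded by one. Then
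$$\mathbb E\big(\mathbb E_S[g_S(X')F_S]\big)^2\le q.\tag{6}$$
To see this, expand the square using an independent copy $S'$ of $S$. The factor $\mathbb E[g_S(X')g_{S'}(X')]$ vanishes unless $S$ and $S'$ share at least $m$ coordinates. That event has probability at most $\binom km(k/d)^m\le q$.

For $I\in[n]^l$, write $w_I=\prod_{p\le l}w_{I_p}$, so that $\sum_Iw_I^2\le1$. Expand $(Lg_S)^l$, then use the Cauchy–Schwarz inequality and (6) with $X'=X$:
$$\big|\mathbb E[g_S(X)(Lg_S)^l]\big|\le\sqrt{n^lq}.$$

Now let $j$ be even and expand $\mathbb E(Lg_S)^j$. Consider the tuples in which some index $i$ occurs exactly once. They contribute at most $\sqrt{n^jq}$, by (6) with $X'=x^i$. The remaining tuples contribute at most the sum of their $|w_I|$. That sum is $j!$ times the coefficient of $\lambda^j$ in $\prod_i(e^{\lambda|w_i|}-\lambda|w_i|)$. This series has nonnegative coefficients and is at most $e^{\lambda^2}$ for $\lambda>0$, since $e^y-y\le e^{y^2}$. Taking $\lambda^2=j/2$ gives
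$$\mathbb E(Lg_S)^j\le\sqrt{n^jq}+j!\,(2e/j)^{j/2}.$$

The derivative $\Psi'$ is twice the normal density. Fourier inversion gives $|\Psi^{(l)}|\le\mathbb E|\zeta|^{l-1}\le l^{l/2}$. Also $\Psi(0)=0$. Taylor's theorem with remainder of order $j$ turns (5) into
$$\frac\delta2<\sqrt{n^jq}\,\sum_{l=1}^j\frac{l^{l/2}}{5^l\,l!}+\Big(\frac{\sqrt{2e}}5\Big)^j\le2\sqrt{n^jq}+2^{-j}.$$
Take the least even $j$ with $2^{-j}\le\delta/4$, so that $2\le j\le\log_2(16/\delta)$. Then $\sqrt{n^jq}>2^{-j-1}$, and hence $n\ge q^{-1/j}/8$. ∎

### A.2 Proof of Lemma 3

Put $\eta=\bar\epsilon\ln(1/\bar\epsilon)\ge\bar\epsilon$. Write $A=L1$ and $e_l=Lx_l-X_lA$, where $x_l$ denotes the $l$th coordinate function.

**Step 1: the smoother reproduces each covariate.** Suppose $\Delta$ never vanishes and $\operatorname{sign}\Delta\in\Pi_{\rm one}$. When $\operatorname{sign}(\Delta(X))L\Delta\le1$, the decision has the wrong sign with conditional probability at least $\mathbb P\{\zeta<-1\}>1/8$. So (1) gives
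$$\mathbb E\big[|\Delta(X)|\,\mathbf 1\{\operatorname{sign}(\Delta(X))L\Delta\le1\}\big]\le4\bar\epsilon.$$

Let $\tau\in(0,1]$. The choice $\Delta\equiv\tau$ gives $\mathbb P\{A\le1/\tau\}\le4\bar\epsilon/\tau$.

Next take $\Delta=(\tau+\sigma(x_l-b))/3$ with $\sigma,b\in\{\pm1\}$. Its sign is either $1$ or $bx_l$. On $\{X_l=b\}$ we have $\Delta(X)=\tau/3$ and $L\Delta=(\tau A+\sigma e_l)/3$. A union bound over $\sigma$ and $b$ gives $\mathbb P\{|e_l|\ge\tau A\}\le48\bar\epsilon/\tau$.

Integrating both tail bounds over $\tau$ yields
$$\mathbb E\big[\mathbf 1\{A>1\}/A\big]\le5\eta,\qquad\mathbb E\big[\mathbf 1\{A>1\}\min\{1,|e_l|/A\}\big]\le49\eta.\tag{7}$$

**Step 2: the smoother does not see a random parity.** Suppose for contradiction that $n^2<\bar\epsilon\binom dk$. Let $S$ be an independent uniformly random $k$-subset of $[d]$. The matrix with entries $\mathbb E_S[\chi_S(x^i)\chi_S(x^{i'})]$ has unit diagonal. Each off-diagonal entry has second moment $1/\binom dk$. With probability at least $1-\bar\epsilon$, its off-diagonal part therefore has Frobenius norm at most one, and then $\mathbb E_S(L\chi_S)^2\le2$.

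Let $\Omega$ be the intersection of that event with $\{A>1\}$. Then $\mathbb P(\Omega^c)\le5\bar\epsilon$. Put $\alpha=1/(8k)$, and on $\Omega$ define
$$E=\frac1A\sum_{l\in S}e_l,\qquad B=\frac{|L\chi_S|/2+|\zeta|}{\alpha A}.$$
Given $w$ and the covariates, the numerator of $B$ has mean at most $2$. By (7),
$$\mathbb P(\Omega\cap\{|E|\ge\tfrac12\})\le98k\eta,\qquad\mathbb E[\mathbf 1_\Omega B]\le80k\eta.\tag{8}$$

**Step 3: instances on which it loses to a constant policy.** Let $s(x)=\sum_{l\in S}x_l$, and let $\theta$ range over the $k$ even integers with $|\theta|<k$. Define
$$u_\theta=s-\theta,\qquad J_\theta=-\sin(\pi u_\theta/2),\qquad\Delta_\theta=\alpha u_\theta+J_\theta/2.$$
Then $u_\theta$ is odd and $|\Delta_\theta|\le1$. Also $J_\theta=\pm\chi_S$, with a sign that does not depend on $x$.

The better constant policy earns $\alpha|\theta|$ on $\Delta_\theta$. Put $\hat z_\theta=\operatorname{sign}(L\Delta_\theta+\zeta)$ and $Q=\sum_\theta J_\theta(X)\hat z_\theta$. Summing (1) over $\theta$ and averaging over $S$ gives
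$$k\bar\epsilon\ge-\alpha\sum_\theta\big(\mathbb E|s(X)-\theta|-|\theta|\big)-\tfrac12\mathbb EQ.$$
By symmetry, the sum equals $\mathbb E\sum_\theta(|s|-|\theta|)_+=\mathbb E(s^2+1)/2\le k$. Hence
$$k\bar\epsilon\ge-\tfrac18-\tfrac12\mathbb EQ.\tag{9}$$

On $\Omega$ we have $\hat z_\theta=\operatorname{sign}(u_\theta(X)+E+b_\theta)$ for some $|b_\theta|\le B$. There are two cases.

- Suppose $|E|<1/2$ and $B<1/2$. Then $\hat z_\theta=\operatorname{sign}u_\theta(X)$. The terms of $Q$ with positive $u_\theta$ form a run $-1,1,-1,\dots$ in order of $|u_\theta|$, and so do those with negative $u_\theta$. The two lengths add up to the odd number $k$, so $Q=-1$.
- In general, replace $\hat z_\theta$ by $\operatorname{sign}(u_\theta(X)+E)$. This changes at most $B+1$ terms and leaves two alternating runs whose sum is at most $1$. So $Q\le3+2B$.

Thus $Q\le-1+4\cdot\mathbf 1\{|E|\ge\frac12\}+10B$ on $\Omega$. Off $\Omega$ we have $Q\le-1+2k$. By (8), $\mathbb EQ\le-1+1202k\eta$. Now (9) gives $602k\eta\ge3/8$, which contradicts $k\eta\le1/2000$. ∎

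### A.3 Proof of Theorem 6

The upper bound is (4). For the lower bound, put $\delta=120\epsilon$ and take $t\in(t(2\delta),1/2]$. Some $h\in\mathcal H$ has $\mathrm{NS}_t(h)>2\delta$. Let $T_\rho$ be the operator with $T_\rho\chi_T=\rho^{|T|}\chi_T$, which is an $L^1$ contraction for $|\rho|\le1$. Then
$$\|h-T_{1-2t}h\|_1=2\,\mathrm{NS}_t(h)>4\delta.$$

Let $m$ be the least degree of a polynomial $p$ with $\|h-p\|_1\le\delta$. Note that $\|p\|_1\le2$. For any function $\psi$ with $|\psi|\le1$, the map $\rho\mapsto\mathbb E[\psi T_\rho p]$ is a polynomial of degree at most $m$ that is bounded by $2$ on $[-1,1]$. By Markov's polynomial inequality, its derivative there is at most $2m^2$ in absolute value. Hence $\|p-T_{1-2t}p\|_1\le4tm^2$. It follows that $4\delta<2\delta+4tm^2$, so $m>\sqrt{\delta/(2t)}$.

By minimality of $m$ and linear programming duality, some $g$ with $|g|\le1$ is orthogonal to all polynomials of degree less than $m$ and has $\mathbb E[gh]\ge\delta$. Since $11\epsilon<\delta/10$, Lemmas 1 and 2 give $\kappa(\epsilon)\ge m/\log_2(16/\delta)$. Let $t\downarrow t(2\delta)$. The equivalence follows from the two bounds. ∎

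### A.4 Proof of the lower bound in Theorem 7

We attach hidden labels to $M$ possible outcomes. The next lemma says that a sample then reveals almost nothing about the labels.

**Lemma 9.** Let $\Lambda$ be a set of $\ell$ labels, and let $b_1,\dots,b_n\in\Lambda$. Let $\eta\in(0,1)$ and $M\ge(4\ell n/\eta)^2$. The following two laws of $(\phi,u^1,\dots,u^n)$ are within total variation distance $\eta$.

- *Real law:* $\phi:[M]\to\Lambda$ is a uniformly random surjection. Given $\phi$, the $u^i$ are independent and uniform on $\phi^{-1}(b_i)$.
- *Ideal law:* the $u^i$ are uniformly random distinct elements of $[M]$. We set $\phi(u^i)=b_i$, and the other values of $\phi$ are i.i.d. uniform.

*Proof.* Let $M_b=|\phi^{-1}(b)|$. On the support of the ideal law, when $\phi$ is surjective, the ratio of real to ideal probability is at least
$$\frac{M(M-1)\cdots(M-n+1)}{M^n}\prod_i\frac M{\ell M_{b_i}}\ \ge\ 1-\frac{n^2}{2M}-\sum_i\Big(\frac{\ell M_{b_i}}M-1\Big)_+.$$
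Under the ideal law, $M_b$ is stochastically at most $n+\mathrm{Bin}(M,1/\ell)$. So each summand has mean at most $\ell n/M+\sqrt{\ell/M}$. Surjectivity fails with probability at most $\ell e^{-(M-n)/\ell}\le2\ell^2/M$. The distance is therefore at most
$$\frac{n^2}{2M}+\frac{\ell n^2}M+n\sqrt{\frac\ell M}+\frac{2\ell^2}M\le\eta.\qquad∎$$

**Construction.** Let $X$ be uniform on $N$ points $p_1,\dots,p_N$, and let $M=\lceil(8Nn/\eta)^2\rceil$. If $d_y\ge16\ln M$, there are unit vectors $o_1,\dots,o_M$ with pairwise distances at least one. Normalized random sign vectors have this property with positive probability.

Put $\psi_u(y)=(1-2\|y-o_u\|)_+$ for $u\ge2$, and $\psi_1=1-\sum_{u\ge2}\psi_u$. Given convex $1$-Lipschitz functions $c_u$ with $|c_u-c_1|\le2$, the cost
$$c(z,y)=\tfrac14\sum_u\psi_u(y)\,c_u(z)$$
satisfies Assumption 2, and $c(z,o_u)=c_u(z)/4$. Any generator produces a probability vector $w_u=\int\psi_u\,d\hat P$, and the DM minimizes $\sum_uw_uc_u(z)$.

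In each instance below, an observation carries a label $b$, and $Y=o_u$ with $u$ uniform on $\phi^{-1}(b)$. Under the ideal law the generator sees covariates paired with random distinct outcomes. So the joint law of $w$ and the observed data is the same in all instances.

Split the total weight as $w_{\rm own}+w_{\rm other}+w_{\rm new}=1$. These are the weights on observed outcomes with $x^i=X$, on other observed outcomes, and on unobserved outcomes. Let $R$ be the worst-case regret of the generator. Probabilities and expectations below refer to the ideal law.

**Newsvendor instances.** Let the label of an observation be the index of its covariate. Fix $\pi\in\Pi$ and $\beta\in(0,1)$. Put $\pi_u=\pi(p_{\phi(u)})$ and
$$c_u(z)=\beta(z-\pi_u)_++(1-\beta)(\pi_u-z)_+.$$
The policy $\pi$ has zero cost, so Lemma 9 gives $\beta\,\mathbb E(\hat z-\pi(X))_+\le4R+2\eta$.

For $s>\pi(X)$, let $W_s$ be the total weight of those $u$ with $\pi_u>s$. For $s<\pi(X)$, use $\pi_u<s$ instead. If $s>\pi(X)$ and $W_s>\beta$, the SAA objective is strictly decreasing on $[-1,s]$, so $\hat z\ge s$. Combining this with the reflected cost gives
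$$\beta\,\mathbb E\int_{-1}^1\mathbf 1\{W_s>\beta\}\,ds\le8R+4\eta.$$

For every integer $K\ge1$ we have $W_s\le2^{-K}+2\sum_{j=1}^K2^{-j}\mathbf 1\{W_s>2^{-j}\}$. Also $\int W_s\,ds=\sum_uw_u|\pi_u-\pi(X)|$. Averaging over $\pi\sim\mu$, we obtain
$$\mathbb E\sum_uw_u\,\mathsf d_\mu(p_{\phi(u)},X)\le16K(R+\eta)+2^{1-K}.\tag{10}$$

**Noisy instances.** Suppose $N\le n$. Let the labels be signs with mean $\gamma=\sqrt{N/n}/64$, independent of the covariates. Take $c_u(z)=-z\phi(u)$ and put $U=\sum_uw_u\phi(u)$. Comparison with the constant policy $1$ gives
$$R\ge\tfrac\gamma2\big(\mathbb P\{U<0\}-\eta\big).$$

Let $F$ be the event that $w_{\rm own}\ge w_{\rm other}$ and at most $4n/N$ sample covariates equal $X$. Condition on $w$ and the observed data. The labels are independent, with mean $\gamma$ at observed outcomes and mean zero elsewhere. On $F$,
$$\mathbb EU\le2\gamma w_{\rm own}\le4\gamma\sqrt{n/N}\,\|w\|=\|w\|/16.$$

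The centered sum $V=U-\mathbb EU$ has variance $\sigma^2\ge\frac34\|w\|^2$ and satisfies $\mathbb EV^4\le3\sigma^4$. By Hölder's inequality, $\mathbb EV_-=\frac12\mathbb E|V|\ge\sigma/(2\sqrt3)$. The Paley–Zygmund inequality then gives $\mathbb P\{V\le-\|w\|/8\}\ge1/48$. Thus
$$R\ge\tfrac\gamma2\big(\mathbb P(F)/48-\eta\big).\tag{11}$$

**Conclusion.** Put $\epsilon=\Gamma_n/2$ and $N=\lceil n\epsilon^2\rceil\le\min\{n,N(\epsilon)\}$. Choose $\mu$ and points $p_j$ with pairwise $\mathsf d_\mu$-distances greater than $\epsilon$. Take $K=\lceil\log_2(32/\epsilon)\rceil$ and $\eta=\epsilon/(512K)$. Then $M\le Cn^6$, so $d_y\ge C\log(2n)$ suffices.

If $\mathbb P\{w_{\rm own}\ge w_{\rm other}\}\ge1/2$, Markov's inequality gives $\mathbb P(F)\ge1/4$. Then (11) yields $R\ge c_0\epsilon$.

Otherwise $N\ge2$, and $w_{\rm other}+w_{\rm new}>1/2$ with probability at least $1/2$. In the newsvendor instances, an unobserved outcome has $p_{\phi(u)}\ne X$ with conditional probability at least $1/2$. The left side of (10) is therefore at least $\epsilon/8$, which gives $R\ge\epsilon/(512K)$. ∎

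### A.5 Proof of Corollary 8

(a) The upper bound follows from $N(\epsilon)\le2^d$ and the proof of Theorem 7.

For the lower bound, apply (10) with all $2^d$ points of the cube, $\mu$ uniform on $x_1,\dots,x_d$, $K=4$, and $\eta=2^{-10}$. Suppose $n\le\frac12e^{d/8}$. By Hoeffding's inequality, with probability at least $1/2$ every $x^i$ has $\mathsf d_\mu(x^i,X)>1/2$. An unobserved outcome has expected distance $1$. So the left side of (10) is at least $1/4$, and $R\ge2^{-10}$. This argument needs only $d_y\ge Cd$.

(b) It suffices to show that $N(\epsilon)$ is of order $\epsilon^{-d}$, with constants depending on $d$.

For linear rules, $\mathsf d_\mu(x,x')\le\|x-x'\|$, so $N(\epsilon)\le(3/\epsilon)^d$. For halfspaces, the dual class has VC dimension at most $d$. Haussler's theorem [11] states that a class of VC dimension $d$ has at most $e(d+1)(2e/\delta)^d$ members that are $\delta$-separated under any probability measure. This gives the upper bound on $N(\epsilon)$.

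For the lower bound, use the grid $[k]^d/(k\sqrt d)$. Let $\mu$ be uniform on the coordinate functions for linear rules, and on the axis-parallel thresholds between grid levels for halfspaces. Distinct grid points are then at distance at least $1/(kd^{3/2})$. Hence $\Gamma_n$ is of order $n^{-1/(d+2)}$, and Theorem 7 applies. ∎
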